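\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\per}{\mathop{\mathrm{per}}\nolimits}
\newcommand{\poly}{\mathop{\mathrm{poly}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Symmetric arithmetic circuits with division, and the cost of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field, and let $\Gamma$ be a product of symmetric groups permuting
the indices of a matrix, or of a tensor, of variables. An arithmetic circuit is
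{\sl symmetric} if this action extends to its gates. By a theorem of Dawar and
Wilsenach, symmetric circuits without division cannot compute the permanent in
subexponential size.

Does symmetry remain a restriction when division is allowed? We show that it
does not. Over any field, every circuit for a $\Gamma$-invariant polynomial can
be turned into a symmetric circuit with division. The size grows by a factor
polynomial in the degree and the number of variables. Over an infinite field one
division is enough, the depth grows by a constant, and formulas remain formulas.

In particular, over an infinite field of characteristic not $2$, Valiant's
conjecture is equivalent to a superpolynomial lower bound on the size of
division-free symmetric circuits for the permanent multiplied by the
discriminants of the row sums and of the column sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
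\subsection{Motivation and aims}
Let a finite group $\Gamma$ permute the variables of a polynomial ring, and let
$f$ be an invariant. One may require a computation of $f$ to be invariant as
well, in the sense that $\Gamma$ permutes its steps. Averaging an arbitrary
circuit over $\Gamma$, when possible, multiplies its size by $\#\Gamma$. The
basic problem is to find the true cost of the requirement.

Without division, symmetry is restrictive enough to yield strong lower bounds.
Dawar and Wilsenach \cite{DW} proved an exponential lower bound for the
permanent. Dawar, Pago and Seppelt \cite{DPS} characterized the polynomials
having symmetric circuits with small orbits. Dwivedi, Pago and Seppelt
\cite{DwPS} separated symmetric formulas, skew circuits and general circuits,
and depth hierarchies are studied in \cite{DDPS}. A stated motivation of this
work is Valiant's conjecture $\mathsf{VP}\neq\mathsf{VNP}$ \cite{Valiant}. One
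would therefore like to know how far the symmetric model is from the
unrestricted one.

The model omits division. For unrestricted circuits this makes no difference,
by a theorem of Strassen \cite{Strassen}. However, his proof expands the
circuit at a point where no denominator vanishes, and there may be no such
point fixed by $\Gamma$.

For $\Sy_n$ acting on a vector, the theorem of Bl\"aser and Jindal \cite{BJ}
implies that symmetry has polynomial cost. Their argument uses the fact that
the invariants form a polynomial ring. This fails for matrices, which are the
subject of all the lower bounds above. We know of no earlier result, or stated
conjecture, on the power of division in that case.

The aims of this paper are (i) to show that with division the cost of symmetry
is polynomial, for matrices and tensors over any field, and (ii) to mark the
limits of this phenomenon. No new lower bound for unrestricted circuits is
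claimed.

\subsection{Notation}
Throughout, $F$ is a field and $[n]:=\{1,\dots,n\}$. The coefficient of $t^e$ in
$q$ is denoted by $[t^e]q$. The constants implicit in $O(\cdot)$ and
$\poly(\cdot)$ are absolute.

\subsubsection{Arrays and their discriminants}
Fix integers $n\ge2$ and $k\ge m\ge1$, and a surjection $\tau\colon[k]\to[m]$.
Set $I:=[n]^k$, $N:=n^k$ and $\Gamma:=\Sy_n^m$. The group $\Gamma$ acts on $I$
by $(\gamma i)_l:=\gamma_{\tau(l)}(i_l)$, and on $F[x]:=F[x_i~|~i\in I]$ by
$\gamma x_i:=x_{\gamma i}$. The main cases are
\begin{itemize}
\item $k=m=2$: rows and columns of a matrix are permuted independently
({\sl matrix symmetry});
\item $k=2$, $m=1$: they are permuted simultaneously ({\sl square symmetry}).
\end{itemize}
For $c\in[m]$, let $l(c)$ be the least element of $\tau^{-1}(c)$, and set
\[\rho_{c,j}:=\sum_{i:\ i_{l(c)}=j}x_i,\qquad
\Delta_c:=\prod_{j\neq j'}(\rho_{c,j}-\rho_{c,j'}),\qquad
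\Delta:=\prod_{l=1}^k\Delta_{\tau(l)}.\]
Then $\gamma\rho_{c,j}=\rho_{c,\gamma_c(j)}$, and $\Delta$ is a non-zero
invariant of degree $kn(n-1)$. For matrix symmetry, $\Delta$ is the discriminant
of the row sums times the discriminant of the column sums.

Call a polynomial {\sl balanced} if, for all $l\in[k]$ and $j\in[n]$, each of
its monomials contains exactly one factor $x_i$ with $i_l=j$, counted with
multiplicity. Such a polynomial is homogeneous of degree $n$. The permanent
$\per_n$ and the determinant $\det_n$ are balanced.

\subsubsection{Circuits}
A {\sl circuit} is a finite acyclic directed multigraph with one output gate.
Its input gates carry pairwise distinct labels, which are variables or elements
of $F$. The other gates are sums and products of arbitrary fan-in. The {\sl size}
is the number of gates and wires, and the {\sl depth} is the length of a longest
path. In a {\sl formula}, each non-input gate has at most one outgoing wire.
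A circuit {\sl with division} may also contain gates of fan-in one that invert
a non-zero rational function. Circuits have no division unless we say so.

A {\sl branching program} is an acyclic directed multigraph with a source and
a sink, whose edges are labeled by variables or constants. It computes the sum,
over all paths from the source to the sink, of the products of the labels.

Following \cite{DW}, a circuit is {\sl symmetric} if each $\gamma\in\Gamma$
extends to an automorphism of the circuit. This automorphism must send $x_i$ to
$x_{\gamma i}$, fix the constants and the output, and preserve the types of the
gates. Symmetric branching programs are defined likewise, with the source and
the sink fixed.

\subsection{Results}
\subsubsection{General results}
No array of invariant rational functions lies in the orbit of the generic array
$x$, since $x$ itself would then be invariant. So there is no rational canonical
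form. The main result says that, for evaluating invariants of bounded degree,
a short list of invariant arrays is just as good.

\begin{theorem}[Symmetrization identity]\label{identity}
Let $d\ge1$ and $M:=2k^2d^2n^3$, and suppose that $\#F\ge M$. There exist
$\lambda_1,\dots,\lambda_M\in F$ and arrays $Y_1,\dots,Y_M\in(F[x]^\Gamma)^I$
with the following properties.
\begin{enumerate}
\item For every homogeneous $f\in F[x]^\Gamma$ of degree $e\le d$,
\[\Delta^e f=\sum_{b=1}^M\lambda_b\,f(Y_b).\]
\item Each entry of each $Y_b$ has a symmetric formula of size $\poly(N,d)$ and
depth $O(1)$. In characteristic $0$ it also has a symmetric branching program of
size $\poly(N,d)$.
\end{enumerate}
For $d=n$ there are also arrays $Y_b^\circ\in(F[x]^\Gamma)^I$ satisfying
{\rm(2)} such that $\Delta f=\sum_b\lambda_bf(Y_b^\circ)$ for every balanced
$f\in F[x]^\Gamma$.
\end{theorem}

The arrays do not depend on $f$. Hence any computation of $f$ can be used on the
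right hand side as a black box.

\begin{theorem}[One division]\label{one-division}
Let $F$ be infinite, and let $f\in F[x]^\Gamma$ have degree $\le d$, where
$d\ge1$. Set $g:=\Delta$ if $f$ is balanced, and $g:=\Delta^d$ otherwise. Then
$g$ has a symmetric formula of size $\poly(N,d)$ and depth $O(1)$. Moreover,
\begin{enumerate}
\item if $f$ has a circuit $($resp., a formula$)$ of size $S$ and depth $h$,
then $gf$ has a symmetric circuit $($resp., a symmetric formula$)$ of size
$S\cdot\poly(N,d)$ and depth $h+O(1);$
\item if $gf$ has a circuit $($resp., a formula$)$ of size $S$ and depth $h$,
then $f$ has a circuit $($resp., a formula$)$ of size $S\cdot\poly(N,d)$ and
depth $h+O(1)$.
\end{enumerate}
In characteristic $0$, all the assertions about size hold for branching programs.
\end{theorem}

\begin{theorem}[Arbitrary fields]\label{any-field}
Let $F$ be any field. If $f\in F[x]^\Gamma$ has degree $\le d$ and a circuit of
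size $S$, then $f$ has a symmetric circuit with division of size
$S\cdot\poly(N,d)$.
\end{theorem}

Division can be removed from an unrestricted circuit at a cost polynomial in the
size and in the degree of the output (\cite{Strassen}; see \cite{HY} for finite
fields). So, for fixed $k$, {\it a family of invariants of polynomially bounded
degree lies in $\mathsf{VP}$ if and only if it has symmetric circuits with
division of polynomial size}.

\subsubsection{The permanent and the determinant}
In characteristic not $2$, one has $\mathsf{VP}=\mathsf{VNP}$ if and only if
$\per_n$ has circuits of polynomial size \cite{Valiant}. This gives the
following.

\begin{corollary}\label{permanent}
Let $F$ be of characteristic not $2$, and consider matrix symmetry. Then
$\mathsf{VP}=\mathsf{VNP}$ over $F$ if and only if $\per_n$ has symmetric
circuits with division of polynomial size. If $F$ is infinite, this holds if and
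only if $\Delta\cdot\per_n$ has division-free symmetric circuits of polynomial
size.\qed
\end{corollary}

Thus, extending the lower bound of \cite{DW} to circuits with a single division
would prove Valiant's conjecture, and the group would not have to be made
smaller. On the side of upper bounds, $\det_n$ has square-symmetric circuits with
division of polynomial size over every field. The division-free construction of
\cite{DW} is given in characteristic $0$.

\subsubsection{Limits of the symmetrization}
\begin{itemize}
\item In characteristic $0$, a denominator of degree $\le(1-\varepsilon)n$ does
not help to compute the permanent (Proposition~\ref{small-degree}). Lower bounds
on the sizes of orbits cannot extend this range by more than a factor
$O(\log^2n)$ (Proposition~\ref{small-orbits}).
\item Theorem~\ref{any-field} fails for alternating groups
(Proposition~\ref{alternating}).
\end{itemize}

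\subsubsection{Sources of the method}
For $k=m=1$ no denominator is needed. This case is due to Bl\"aser and Jindal
\cite{BJ} for circuits, and to Bhattacharjee, Kumar, Rai, Ramanathan,
Saptharishi and Saraf \cite{BKRRSS} for bounded depth. From \cite{BJ} we take the
idea of expanding the roots of a polynomial in power series and truncating. From
\cite{BKRRSS} we take the use of Furstenberg's form \cite{Furstenberg} of
Lagrange inversion to keep the depth bounded. The change of variables in
\S\ref{descent} is an explicit instance of Speiser's version \cite{Speiser} of
Hilbert's Theorem 90, known in invariant theory as the no-name lemma. What is new
is the resulting identity for $k\ge2$ and its consequences for symmetric
circuits. These ingredients are proved below in the form in which they are used.

\section{Composition and interpolation}

\begin{lemma}\label{composition}
Let $g_1,\dots,g_q\in F[x]$ have symmetric formulas of size $\le S_0$ and depth
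$\le h_0$. Let $C$ be an arbitrary circuit of size $S$ and depth $h$ for a
polynomial $G(y_1,\dots,y_q)$. Then $G(g_1,\dots,g_q)$ has a symmetric circuit
of size $O(SS_0)$ and depth $\le h+h_0$, which is a formula if $C$ is. The
corresponding assertion about size holds for branching programs.
\end{lemma}
\begin{proof}
Let each wire of $C$ leaving $y_j$ start instead at the output of its own copy
of the formula for $g_j$. Then identify the input gates with equal labels.
An element $\gamma\in\Gamma$ extends to each copy, fixing its output, and these
extensions agree on the inputs. Extend them by the identity on the remaining
gates of $C$.

For branching programs, replace each edge labeled $y_j$ by a copy of the program
for $g_j$, and argue in the same way.
\end{proof}

\begin{lemma}\label{interpolation}
Let $t_1,\dots,t_M\in F$ be distinct, and let $E$ be a set of non-negative
integers. There exist $\lambda_1,\dots,\lambda_M\in F$ such that
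$\sum_{e\in E}[t^e]q=\sum_b\lambda_bq(t_b)$ for every commutative $F$-algebra $R$
and every $q\in R[t]$ of degree $<M$.
\end{lemma}
\begin{proof}
Take $\lambda_b:=\sum_{e\in E}[t^e]\prod_{b'\neq b}
\frac{t-t_{b'}}{t_b-t_{b'}}$.
\end{proof}

\section{Hilbert's Theorem 90 by partial fractions}\label{descent}

\subsection{Invariant coordinates}
We first work with new independent variables
$r=(r_{c,j})_{c\in[m],\,j\in[n]}$, on which $\Gamma$ acts by
$\gamma r_{c,j}:=r_{c,\gamma_c(j)}$. Only at the end are they replaced by the
linear forms $\rho_{c,j}$.

\begin{notation}
Fix distinct $a_1,\dots,a_n\in F$, and set $A(T):=\prod_\beta(T-a_\beta)$. Let
$L_\beta(T)$ be the polynomial of degree $<n$ that equals $1$ at $a_\beta$ and
$0$ at the other $a_{\beta'}$. Set
\begin{gather*}
P_c(T):=\prod_j(T-r_{c,j}),\qquad
P_{c,j}(T):=\prod_{j'\neq j}(T-r_{c,j'}),\\
\pi_{c,j}:=P_{c,j}(r_{c,j}),\qquad
\widehat\pi_{c,j}:=\prod_{j'\neq j}\pi_{c,j'},\qquad
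\delta(r):=\prod_{l=1}^k\prod_{j=1}^n\pi_{\tau(l),j},
\end{gather*}
so that $\delta(\rho)=\Delta$. For $c\in[m]$, $\beta\in[n]$ and $\alpha\in I$,
define
\[v_{c,\beta}(r):=-\frac{P_c(a_\beta)}{A'(a_\beta)},\qquad
u_\alpha(r,x):=\sum_{i\in I}x_i\prod_{l=1}^kP_{\tau(l),i_l}(a_{\alpha_l}).\]
\end{notation}

The indices $\beta$ and $\alpha$ refer to the constants $a_\beta$, and $\Gamma$
does not act on them. Each $v_{c,\beta}$ and each $u_\alpha$ is an invariant of
$F[r,x]$. These invariants appear in the partial fraction decompositions
\begin{gather}
\label{pf1}\frac{P_c(T)}{A(T)}=1-\sum_{\beta=1}^n\frac{v_{c,\beta}}{T-a_\beta},\\
\label{pf2}\frac{\sum_{\alpha\in I}u_\alpha\prod_lL_{\alpha_l}(T_l)}
{\prod_lP_{\tau(l)}(T_l)}
=\sum_{i\in I}\frac{x_i}{\prod_l(T_l-r_{\tau(l),i_l})}.
\end{gather}
To check (\ref{pf1}), compare the residues and the values at infinity. To check
(\ref{pf2}), multiply by $\prod_lP_{\tau(l)}(T_l)$. Both sides become polynomials
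of degree $<n$ in each $T_l$ that take the value $u_\alpha$ at
$(a_{\alpha_1},\dots,a_{\alpha_k})$.

\begin{lemma}\label{basic}
Each of the polynomials $v_{c,\beta}(\rho)$, $u_\alpha(\rho,x)$ and $\Delta$ has
a symmetric formula of size $\poly(N)$ and depth $O(1)$. In characteristic $0$,
each has a symmetric branching program of size $\poly(N)$.
\end{lemma}
\begin{proof}
The defining expressions are symmetric formulas. For instance, up to sign,
\[u_\alpha(\rho,x)=\sum_{i\in I}x_i\prod_l\prod_{j\neq i_l}
(\rho_{\tau(l),j}-a_{\alpha_l}).\]
Use a sum gate for each triple $(i,l,j)$, a product gate for each $i$, and a top
sum gate. An element $\gamma$ acts by
$(i,l,j)\mapsto(\gamma i,l,\gamma_{\tau(l)}(j))$ and $i\mapsto\gamma i$. For
$v_{c,\beta}(\rho)$ and $\Delta_c$, the factors are indexed by $j$ and by the
ordered pairs $(j,j')$, respectively.

A branching program multiplies in a definite order, so it needs another
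argument. Consider the {\sl moments}
\begin{equation}\label{moments}
p_{c,e}:=\sum_j\rho_{c,j}^e\quad(0\le e\le2n-2),\qquad
\mu_{\mathbf e}:=\sum_{i\in I}x_i\prod_l\rho_{\tau(l),i_l}^{e_l}\quad(0\le e_l<n).
\end{equation}
Each moment has a symmetric program of size $\poly(N)$, with one branch for each
$j$ (resp., each $i$). Along a branch the factors come in an order that does not
depend on the branch, and each factor $\rho_{c,j}$ is a bundle of parallel edges.

Put $r=\rho$. In characteristic $0$, Newton's identities express each coefficient
of $P_c$ as a constant times a determinant of order $\le n$, whose entries are
constants and the $p_{c,e}$. Also,
$\Delta_c=\pm\det(p_{c,e+e'})_{0\le e,e'<n}$. Finally, for $a\in F$,
\[P_{c,j}(a)=\frac{P_c(a)-P_c(\rho_{c,j})}{a-\rho_{c,j}}
=\sum_{e<n}\kappa_{c,e}(a)\rho_{c,j}^e,\]
where $\kappa_{c,e}(a)$ is a linear combination of the coefficients of $P_c$ that
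does not depend on $j$. Therefore,
$u_\alpha(\rho,x)=\sum_{\mathbf e}\mu_{\mathbf e}
\prod_l\kappa_{\tau(l),e_l}(a_{\alpha_l})$.

Determinants have branching programs of polynomial size \cite{MV}. Hence all our
polynomials are computed from the moments by branching programs of size
$\poly(N)$, and Lemma~\ref{composition} applies.
\end{proof}

\subsection{Descent of an invariant}
Let $w=(w_\alpha)_{\alpha\in I}$ and
$y=(y_{c,\beta})_{c\in[m],\,\beta\in[n]}$ be further independent variables, fixed
by $\Gamma$. Define arrays $Z^\circ$ and $Z$ over $F[r,w]$ by
\[Z_i^\circ(r,w):=\sum_{\alpha\in I}w_\alpha\prod_lL_{\alpha_l}(r_{\tau(l),i_l}),
\qquad Z_i(r,w):=Z_i^\circ(r,w)\prod_l\widehat\pi_{\tau(l),i_l}.\]
Their entries have total degree $\le kn(n-1)$ in $r$. Clear the denominators in
(\ref{pf2}) and put $T_l=r_{\tau(l),i_l}$. This gives
\begin{equation}\label{recover}
Z_i^\circ(r,u(r,x))=x_i\prod_l\pi_{\tau(l),i_l},\qquad
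Z_i(r,u(r,x))=\delta(r)\,x_i.
\end{equation}

\begin{proposition}\label{Gf}
Let $f\in F[x]^\Gamma$ have degree $\le d$, and set $D:=2kd(n-1)$. There exists
$G_f\in F[y,w]$ of total degree $\le D$ in $y$ such that
$f(Z(r,w))=G_f(v(r),w)$. The same holds with $Z^\circ$ in place of $Z$.
\end{proposition}
\begin{proof}
One has $\gamma Z_i=Z_{\gamma i}$ in $F[r,w]$. Hence
$\gamma(f(Z))=(\gamma f)(Z)=f(Z)$. In other words, $f(Z)$ is symmetric in
$r_{c,1},\dots,r_{c,n}$ for each $c$.

The degree of $\widehat\pi_{c,j}L_\beta(r_{c,j})$ in the single variable
$r_{c,1}$ is $(n-1)+(n-1)$ if $j=1$, and $(n-1)+(n-2)$ otherwise. So the degree
of $f(Z)$ in $r_{c,1}$ is at most $D_c:=2d(n-1)\cdot\#\tau^{-1}(c)$.

Over any field, the symmetric polynomials of degree $\le D_c$ in each variable
are spanned by the products of at most $D_c$ elementary symmetric polynomials.
Indeed, the usual algorithm removes a leading monomial with exponents
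$\nu_1\ge\dots\ge\nu_n$ by a product of $\nu_1$ of them. By (\ref{pf1}), the
elementary symmetric polynomials in $r_{c,1},\dots,r_{c,n}$ are affine functions
of $v_{c,1},\dots,v_{c,n}$. Apply this for each $c$, and note that
$\sum_cD_c=D$.

The array $Z^\circ$ is equivariant as well, and its degrees are no larger.
\end{proof}

\begin{example}
Let $k=2$, $m=1$ and $B:=(P_{1,j}(a_\beta))_{\beta,j}$. Then $u=BxB^{\mathrm t}$.
Cauchy's determinant formula gives
\[\det u(\rho,x)=\prod_{\beta\neq\beta'}(a_\beta-a_{\beta'})\cdot
\Delta_1\cdot\det x.\]
So for the determinant the descent is explicit. For a general $f$,
Proposition~\ref{Gf} gives no bound on the complexity of $G_f$. Such a bound
comes from the next section.
\end{example}

\section{Roots as power series}
In this section $c$ is fixed and omitted from the notation. Set
$\psi(T):=\sum_\beta y_\beta/(T-a_\beta)$. For $j\in[n]$, set
\begin{align*}
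\varphi_j(z)&:=z\psi(a_j+z)
=y_j+\sum_{\beta\neq j}\frac{y_\beta z}{a_j-a_\beta+z},\\
\chi_j(z)&:=-z^2\psi'(a_j+z)
=y_j+\sum_{\beta\neq j}\frac{y_\beta z^2}{(a_j-a_\beta+z)^2}.
\end{align*}
These are power series in $z$ whose coefficients are linear forms in $y$. The
following is a case of the inversion formula used in \cite{Furstenberg,BKRRSS}.

\begin{lemma}\label{roots}
There exist $\xi_1,\dots,\xi_n\in F[\![y]\!]$ such that $\xi_j(0)=a_j$ and
$v_\beta(\xi)=y_\beta$ for all $j$ and $\beta$. For $e\ge1$, the homogeneous
component of $\xi_j$ of degree $e$ is $[z^{e-1}]\chi_j\varphi_j^{e-1}$.

If $\#F\ge D^2$, then the sum $\bar\xi_j$ of the components of $\xi_j$ of degree
$\le D$ has a formula of size $\poly(n,D)$ and depth $O(1)$.
\end{lemma}
\begin{proof}
The polynomial $A\cdot(1-\psi)\in F[y][T]$ is monic of degree $n$. Modulo $(y)$
it reduces to $A$, whose roots are simple. By Hensel's lemma it equals
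$\prod_j(T-\xi_j)$ for some $\xi_j\in F[\![y]\!]$ with $\xi_j(0)=a_j$. Its value
at $a_\beta$ is $-y_\beta A'(a_\beta)$, so $v_\beta(\xi)=y_\beta$.

Fix $j$ and set $\eta:=\xi_j-a_j$. In $F(\!(z)\!)[\![y]\!]$ one has
\[1-\psi(a_j+z)=\Bigl(1-\frac\eta z\Bigr)
\prod_{\beta\neq j}\frac{a_j+z-\xi_\beta}{a_j+z-a_\beta}.\]
Take logarithmic derivatives with respect to $z$, and compare the coefficients
of $z^{-2}$. The factors with $\beta\neq j$ are units of $F[\![z,y]\!]$, so they
contribute nothing. The logarithmic derivative of $1-\eta/z$ is
$\sum_{e\ge1}\eta^ez^{-e-1}$, which contributes $\eta$. On the left hand side we
get
\[-\psi'(a_j+z)\sum_{e\ge1}\psi(a_j+z)^{e-1}
=\sum_{e\ge1}z^{-e-1}\chi_j\varphi_j^{e-1}.\]
The $e$-th term is homogeneous of degree $e$ in $y$. This proves the formula
for the components.

For $1\le e\le D$, discard the terms of $\chi_j$ and $\varphi_j$ of degree
$\ge e$ in $z$. This does not change the coefficient of $z^{e-1}$, and the
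product becomes a polynomial of degree $\le e(e-1)<D^2$ in $z$. By
Lemma~\ref{interpolation}, the coefficient is a linear combination of $D^2$
products of $e$ linear forms in $y$. It remains to sum over $e$.
\end{proof}

\section{Symmetrization}
\subsection{The identity}
\begin{proof}[Proof of Theorem~\ref{identity}]
Let $D=2kd(n-1)$. As $n\ge2$, one has $M\ge n$ and $M\ge D^2$, so the preceding
constructions are available. Apply Lemma~\ref{roots} for each $c$. This gives
tuples $\xi(y)$ and $\bar\xi(y)$ that can be substituted for $r$. Choose distinct
$t_1,\dots,t_M\in F$, and take the $\lambda_b$ from Lemma~\ref{interpolation} for
$E=\{0,\dots,D\}$. Set
\[Y_b:=Z\bigl(\bar\xi(t_b\,v(\rho)),\,u(\rho,x)\bigr).\]

Each entry of $Z(\bar\xi(t_by),w)$ has a formula in $y,w$ of size $\poly(N,d)$
and depth $O(1)$, by the definition of $Z$ and Lemma~\ref{roots}. It therefore
also has a branching program of size $\poly(N,d)$. We substitute for $y$ and $w$
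the invariants $v(\rho)$ and $u(\rho,x)$. So the entries of $Y_b$ are invariant,
and (2) follows from Lemmas~\ref{composition} and~\ref{basic}.

Let $f$ be a homogeneous invariant of degree $e\le d$, and consider
\[q(t):=f\bigl(Z(\bar\xi(ty),w)\bigr)\in F[y,w][t].\]
Its degree in $t$ is at most $D\cdot dkn(n-1)<M$. Since
$\bar\xi(ty)\equiv\xi(ty)\pmod{t^{D+1}}$, Proposition~\ref{Gf} and
Lemma~\ref{roots} give, in $F[y,w][\![t]\!]$,
\[q(t)\equiv f\bigl(Z(\xi(ty),w)\bigr)=G_f\bigl(v(\xi(ty)),w\bigr)=G_f(ty,w)
\pmod{t^{D+1}}.\]
The last expression has degree $\le D$ in $t$. Hence
\[G_f(y,w)=\sum_{e'=0}^D[t^{e'}]q
=\sum_b\lambda_b\,f\bigl(Z(\bar\xi(t_by),w)\bigr).\]
This is an identity of polynomials, so we may put $y=v(\rho)$ and $w=u(\rho,x)$.
The right hand side becomes $\sum_b\lambda_bf(Y_b)$. By Proposition~\ref{Gf} and
(\ref{recover}), the left hand side becomes
\[f\bigl(Z(\rho,u(\rho,x))\bigr)=f(\Delta x)=\Delta^ef.\]
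This proves (1).

Define $Y_b^\circ$ in the same way, using $Z^\circ$. Only the last step changes.
If $f$ is balanced, then replacing each $x_i$ by $x_i\prod_l\pi_{\tau(l),i_l}$
multiplies every monomial of $f$ by $\prod_l\prod_j\pi_{\tau(l),j}=\delta(r)$.
By (\ref{recover}), the left hand side now becomes $\Delta f$.
\end{proof}

\subsection{Infinite fields}
\begin{proof}[Proof of Theorem~\ref{one-division}]
The assertion about $g$ follows from Lemmas~\ref{composition} and~\ref{basic}.

(1) If $f$ is balanced, use $\Delta f=\sum_b\lambda_bf(Y_b^\circ)$. In general,
the homogeneous components $f_0,\dots,f_d$ of $f$ are invariant. Choose distinct
$s_0,\dots,s_d\in F$. Lemma~\ref{interpolation} gives constants $\nu_{e,j}$ with
$f_e(x)=\sum_j\nu_{e,j}f(s_jx)$. Applying Theorem~\ref{identity} to each $f_e$,
we get
\begin{equation}\label{general}
\Delta^df=\sum_{b=1}^M\sum_{j=0}^d\lambda_b
\Bigl(\sum_{e=0}^d\nu_{e,j}\Delta^{d-e}\Bigr)f(s_jY_b).
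\end{equation}
In either case the right hand side is computed from $\Delta$ and the entries of
the arrays by at most $M(d+1)$ copies of the given circuit, together with $O(1)$
further layers. The total size is $S\cdot\poly(N,d)$. This outer computation can
be taken to be a formula (resp., a branching program) if the given one is. Now
apply Lemma~\ref{composition}, using Theorem~\ref{identity}(2) and
Lemma~\ref{basic}.

(2) This is the argument of \cite{Strassen}. Choose $x^0\in F^I$ with
$g(x^0)\neq0$. Set $x(t):=x^0+t(x-x^0)$ and $\theta(t):=1-g(x(t))/g(x^0)$. Then
$t$ divides $\theta(t)$, so
\[f(x(t))\equiv g(x^0)^{-1}\,(gf)(x(t))\sum_{e=0}^d\theta(t)^e\pmod{t^{d+1}}.\]
The left hand side has degree $\le d$ in $t$, and it equals $f$ at $t=1$. The
right hand side has degree $\poly(N,d)$ in $t$. By Lemma~\ref{interpolation}, $f$
is a linear combination of $\poly(N,d)$ of its values. Each value is computed by
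one copy of the given circuit, formula or program, together with formulas of
size $\poly(N,d)$ and depth $O(1)$.
\end{proof}

\subsection{Arbitrary fields}
A finite field may have too few constants. We replace them by the powers of a
non-constant invariant.

\begin{proof}[Proof of Theorem~\ref{any-field}]
Carry out the construction over the rational function field $F(\zeta)$. Take
$a_\beta:=\zeta^\beta$, and take the nodes of every interpolation to be
$\zeta,\zeta^2,\zeta^3,\dots$. By (\ref{general}), we obtain a symmetric circuit
over $F(\zeta)$ for $\Delta^df$, of size $S\cdot\poly(N,d)$.

Up to sign, its constants outside $F$ are
\begin{itemize}
\item the nodes, the $a_\beta$, and the $A'(a_\beta)^{-1}$, which also give the
polynomials $L_\beta$;
\item the weights given by the formula in the proof of
Lemma~\ref{interpolation};
\item the coefficients of the linear forms at the end of the proof of
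Lemma~\ref{roots}. Such a coefficient is a polynomial of degree $<D$, with
integer coefficients, in $z_0/(a_j-a_\beta)$, where $z_0$ is a node.
\end{itemize}
There are $\poly(N,d)$ of these constants. Each is a quotient of two polynomials
of degree $\poly(N,d)$ in $F[\zeta]$.

The invariant $\sum_ix_i$ is transcendental over $F$. So
$\zeta\mapsto\sum_ix_i$ defines a homomorphism of $F[x]$-algebras
$F(\zeta)[x]\to F(x)$. Compute $\sum_ix_i$ by one sum gate. From this gate,
compute the image of each constant by a circuit with division of size
$\poly(N,d)$, and use it in place of that constant. We let $\Gamma$ fix all these
new gates. The result is a symmetric circuit over $F$ that still computes
$\Delta^df$.

Finally, multiply by the inverse of $\Delta^d$. Its symmetric formula in
Lemma~\ref{basic} uses only constants from the prime field.
\end{proof}

\begin{remark}\label{symVF}
Consider matrix symmetry in characteristic $0$. The classes
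$\mathsf{symVF}\subset\mathsf{symVBP}\subset\mathsf{symVP}$ of \cite{DwPS} bound
only the sizes of the orbits of gates. It is shown there that a family lies in
$\mathsf{symVF}$ if and only if its members are linear combinations of
homomorphism polynomials of bipartite multigraphs of bounded treedepth.

The moments (\ref{moments}) are homomorphism polynomials of stars and double
stars, and products correspond to disjoint unions. So $\Delta$ and
$\Delta\cdot\per_n$ lie in $\mathsf{symVF}$, whereas
$\per_n\notin\mathsf{symVP}$ by \cite{DW}. Hence none of the three classes is
closed under exact division. This consequence needs only \S\ref{descent}. The
point of Theorem~\ref{one-division} is that it controls the total size.
\end{remark}

\section{Small denominators and alternating groups}
\subsection{Multiples of the permanent of low degree}
In this subsection $F$ is of characteristic $0$ and $k=m=2$. We use the theorem
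of \cite{DW} that $\per_n$ has no family of symmetric circuits of size $2^{o(n)}$.

\begin{proposition}\label{small-degree}
Let $0<\varepsilon<1$, and let $g_n\neq0$ be polynomials of degree
$\le(1-\varepsilon)n$. Then $g_n\cdot\per_n$ has no family of symmetric circuits
of size $2^{o(n)}$.
\end{proposition}
\begin{proof}
Set $g:=g_n$ and $e:=\lfloor(1-\varepsilon)n\rfloor$. A monomial of $g$ of top
degree involves only the variables of some block $R\times C$ with $\#R=\#C=e$.
Let $g_0\neq0$ be the sum of those terms of $g$ of top degree that involve only
this block. Choose $b\in F^{R\times C}$ with $g_0(b)\per(b)\neq0$.

Substitute $tb$ for the block. Keep the complementary block $x'$, of order $n-e$,
and set all other variables to $0$. Then $\per_n$ becomes $t^e\per(b)\per(x')$.
The polynomial $g$ becomes a polynomial in $t$ with leading term
$g_0(b)t^{\deg g}$. So the coefficient of $t^{e+\deg g}$ in the product is a
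non-zero constant times $\per(x')$.

By Lemma~\ref{interpolation}, this coefficient is a linear combination of at most
$2n+1$ values of the product. Each value is computed by a specialization of a
given symmetric circuit for $g\cdot\per_n$. Each specialization is symmetric under
the permutations of the rows and the columns of $x'$. As
$n'=n-e=\lceil\varepsilon n\rceil$ takes all large integer values, circuits of
size $2^{o(n)}$ for $g_n\cdot\per_n$ would give circuits of size $2^{o(n')}$ for
$\per_{n'}$.
\end{proof}

The bound of \cite{DW} is proved by finding a large orbit of gates. The next
statement shows that this method cannot go much beyond
Proposition~\ref{small-degree}.

\begin{proposition}\label{small-orbits}
There exist non-zero invariants $g_n$ of degree $O(n\log^2n)$ such that both
$(g_n)$ and $(g_n\cdot\per_n)$ lie in $\mathsf{symVF}$.
\end{proposition}
\begin{proof}
Set $q:=\lceil\log_2n\rceil$, and choose distinct subsets $E_1,\dots,E_n$ of
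$[q]$. Set $B_{\beta i}:=\prod_{e\in E_\beta}\sum_jx_{ij}^e$. The first $q$ power
sums in $n$ variables are algebraically independent. So the $n$ functions of the
$i$-th row of $x$ that occur here are linearly independent, and $\det B\neq0$.

Take $g_n:=(\det B)^2=\det(BB^{\mathrm t})$. Its degree is at most $nq(q+1)$. The
entries of $BB^{\mathrm t}$ are homomorphism polynomials of stars with multiple
edges.

Set $W_{\beta\beta'}(j):=\sum_iB_{\beta i}B_{\beta'i}x_{ij}$. Then
\[\sum_{\sigma,\sigma'\in\Sy_n}\sgn(\sigma\sigma')
\prod_jW_{\sigma(j)\sigma'(j)}(j)
=\sum_{\phi\colon[n]\to[n]}\bigl(\det(B_{\beta,\phi(j)})_{\beta,j}\bigr)^2
\prod_jx_{\phi(j)j}=g_n\cdot\per_n.\]
The left hand side is a symmetric polynomial in the vectors $W(1),\dots,W(n)$. In
characteristic $0$ it is therefore a polynomial in the sums
$\sum_j\omega(W(j))$, where $\omega$ runs over the monomials
\cite[Ch.~II]{Weyl}. Each such sum is the homomorphism polynomial of a rooted tree
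with at most three levels, possibly with multiple edges. Both claims now follow
from the characterization of $\mathsf{symVF}$ recalled in Remark~\ref{symVF}.
\end{proof}

\subsection{Alternating groups}
Dawar and Wilsenach \cite{DWdet} proved an exponential lower bound, in
characteristic $0$, for circuits computing the determinant that are symmetric
under even permutations of the rows and of the columns. Division does not remove
this obstruction. The proof below adapts their argument on supports from
\cite{DWrank}.

We use the following case of \cite[Theorem 5.2A]{DM}. If $n$ is large and
$q=\lfloor n/4\rfloor$, then every subgroup of $\Al_n$ of index $<\binom nq$
contains the alternating group of $[n]\smallsetminus J$ for some $J$ with
$\#J<q$.

\begin{proposition}\label{alternating}
Let $n$ be large, and let $\Sy_n$ permute the rows of an $n\times n$ matrix of
variables. An $\Al_n$-symmetric circuit with division that has fewer than
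$\binom n{\lfloor n/4\rfloor}$ gates computes an $\Sy_n$-invariant function. In
particular, it does not compute $\det_n$ in characteristic not $2$.
\end{proposition}
\begin{proof}
For a gate $p$, let $h_p$ be the function that it computes. Let $H_p$ be the group
of those elements of $\Al_n$ that have an extension fixing $p$. The index of $H_p$
is at most the number of gates. So $H_p$ contains the alternating group of
$[n]\smallsetminus J_p$ for some $J_p$ with $\#J_p<n/4$. We show by induction that
the whole symmetric group of $[n]\smallsetminus J_p$ fixes $h_p$.

This is clear for a constant. If $h_p=x_{ij}$, then $i\in J_p$, and it is clear
as well.

Let $p$ be any other gate. The multiset of the functions entering $p$ is stable
under $H_p$. Let $\sigma$ be an odd permutation of $[n]\smallsetminus J_p$, and
let $h_{p'}$ belong to this multiset. Choose a transposition $\theta$ of two
points outside $J_p\cup J_{p'}$. By induction, $\theta$ fixes $h_{p'}$. Then
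$\sigma h_{p'}=\sigma\theta h_{p'}$ and $\sigma\theta\in H_p$, so $\sigma h_{p'}$
occurs with the same multiplicity as $h_{p'}$. Thus $\sigma$ preserves the
multiset. It therefore fixes the sum, product or inverse computed at $p$.

The function at the output is thus fixed by $\Al_n$ and by a transposition, and
hence by $\Sy_n$.
\end{proof}

\end{document}
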